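\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi

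\title{The Saturation Spectrum for $r$-Sperner Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of subsets of $[n]$ is $r$-Sperner if it contains no chain of $r+1$ sets. Griggs, Kalinowski, Leck, Roberts and Schmitz determined the sizes of the maximal antichains in the Boolean lattice. They asked which integers $m$ between the saturation number $\sat(r)$ and Erd\H os's upper bound are sizes of saturated $r$-Sperner families. We answer this question for every $r$ and all $n\geq\max\{4^{r-1},r+5\}$. For $m\geq 2^{r-1}$ we need only $n\geq r+5$, and our formula can fail for $n=r+4$. The gaps in the spectrum are explained by the shadow sizes of certain non-uniform families. All gaps above $2^{r-1}$ lie within $O(n^{3/2})$ of the maximum, and we locate the first one up to an error $O(n)$, uniformly in $r$.
\end{abstract}

\maketitle

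\section{Introduction}\label{sec:intro}

Let $B_n$ be the Boolean lattice of subsets of $[n]=\{1,\dots,n\}$. A family $\F\subseteq B_n$ is \emph{$r$-Sperner} if it contains no chain of $r+1$ sets, and it is \emph{saturated} if it is maximal with this property. Throughout, $n\geq r\geq1$ and
\[k=\left\lfloor\frac{n+r-1}{2}\right\rfloor,\qquad k'=\left\lceil\frac{n+r-1}{2}\right\rceil,\qquad \Sigma(n;a,b)=\sum_{i=a}^b\binom ni .\]
Generalizing Sperner's theorem~\cite{Sperner}, Erd\H os~\cite{Erdos} proved that the largest size of an $r$-Sperner family is
\[M(n,r)=\Sigma(n;k-r+1,k)=\Sigma(n;k'-r+1,k').\]
At the other extreme, Gerbner et al.~\cite{Gerbner} showed that the smallest size of a saturated $r$-Sperner family has a constant value $\sat(r)\leq 2^{r-1}$ once $n$ is large. We are interested in what happens in between, that is, in the \emph{saturation spectrum}
\[S(n,r)=\{\abs\F\,:\,\F\text{ is a saturated $r$-Sperner family in }B_n\}.\]
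Griggs, Kalinowski, Leck, Roberts and Schmitz~\cite{GKLRS} determined $S(n,1)$ and posed the general case as their Problem~1.

\begin{question}\label{q:main}
Which integers $m$ with $\sat(r)\leq m\leq M(n,r)$ belong to $S(n,r)$?
\end{question}

For $r=1$ the gaps in the spectrum come from gaps between the shadow sizes of uniform families. For larger $r$, a change in the top level of an extremal family can propagate through the levels below it, and we have to consider non-uniform families. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and $\F^{(i)}$ for the family of $i$-sets in $\F$. The \emph{shadow} of $\F$ is $\Delta\F=\{X-v\,:\,v\in X\in\F\}$. An \emph{$(a,b)$-tower} is a finite, possibly empty, family $\T$ of sets with sizes in the integer interval $[a,b]$ such that $\T^{(i)}\subseteq\Delta\T^{(i+1)}$ for $a\leq i<b$.

\begin{question}\label{q:towers}
Which integers are shadow sizes of $(a,b)$-towers?
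\end{question}

\subsection*{Related work}
The closest work is~\cite{GKLRS}, which answers Question~\ref{q:main} for $r=1$ and finds the shadow sizes of families of $t$ sets of size $l$ for $t\leq l+1$. The sequel~\cite{Flat} shows that almost all sizes of maximal antichains are attained on two consecutive levels. For $r\geq2$, earlier work seems to concern only the ends of the spectrum. Morrison, Noel and Scott~\cite{MNS} proved that $\sat(r)=2^{r-1}$ if and only if $r\leq5$, and they developed the method of stacking maximal antichains that we use. Martin and Veldt~\cite{MV} improved the known bounds to $\sqrt r\,2^{r/2}<\sat(r)\leq 2^{0.962r}$ for large $r$. The exact value is not known in general. We also rely on the splitting property of maximal antichains, due to Ahlswede, Erd\H os and Graham~\cite{AEG}.

\subsection*{Main Results}
For integers $q\geq1$ and $j,t\geq0$, set
\begin{gather*}
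f_q(j)=q+(q+1)+\dots+(q+j-1)=qj+\binom j2,\\
I_q(t)=\left\{\binom p2+y\,:\,0\leq p\leq t,\ 0\leq y\leq\min\{p,\,f_q(t-p)\}\right\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $n\geq r\geq1$, $M=M(n,r)$ and $q=\max\{1,r-1\}$, and let $m\leq M$ be an integer.
\begin{enumerate}[(i)]
\item If $n\geq r+5$ and $m\geq M-\binom{k+1}2+2$, then $m\in S(n,r)$ if and only if
\[m=M-tl+x\qquad\text{for some }l\in\{k,k'\},\ t\in[0,k]\text{ and }x\in I_q(t).\]
\item If $2^{r-1}\leq m\leq M-\binom{k+1}2+1$, then $m\in S(n,r)$.
\item If $n\geq4^{r-1}$ and $\sat(r)\leq m\leq2^{r-1}$, then $m\in S(n,r)$.
\end{enumerate}
\end{theorem}

Thus Question~\ref{q:main} is answered for every $r$ when $n\geq\max\{4^{r-1},r+5\}$, and for all $n\geq r+5$ when $r\leq5$. For $r=1$ and $n\geq6$ we recover the characterization in~\cite{GKLRS}, without the computer verifications used there. Part~(ii) holds for all $n\geq r$, while the hypothesis $n\geq r+5$ in part~(i) cannot be weakened to $n\geq r+4$ (Remark~\ref{rem:sharp}). We do not determine $\sat(r)$ itself. The remaining cases are described in Section~\ref{sec:open}.

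The proof rests on two answers to Question~\ref{q:towers}, one for small and one for large shadows. The case $r=1$ of the first assertion below is from~\cite{GKLRS}.

\begin{theorem}\label{thm:towers}
Let $1\leq r\leq l$, $0\leq t\leq l$ and $q=\max\{1,r-1\}$. The shadow sizes of the $(l-r+1,l)$-towers with $t$ members are exactly the numbers $tl-x$ with $x\in I_q(t)$. Those that are less than $\binom{l+1}2$ are attained on the ground set $[l+2]$.
\end{theorem}

\begin{proposition}\label{prop:interval}
Let $1\leq a\leq b\leq N$, and assume $N\geq b+2$ or $a\leq2$. Every integer $s$ with $\binom{b+1}2-1\leq s\leq\Sigma(N;a-1,b-1)$ is the shadow size of an $(a,b)$-tower on $[N]$.
\end{proposition}

\begin{example}
The gaps have the same pattern for $r=1$ and $r=2$, and they shrink as $r$ grows further. For instance, $I_1(8)=[0,18]\cup[21,22]\cup\{28\}$, $I_2(8)=[0,23]\cup\{28\}$ and $I_6(8)=[0,28]$.
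\end{example}

Finally, let $\phi(n,r)$ be the smallest integer $m\geq2^{r-1}$ with $m\notin S(n,r)$.

\begin{theorem}\label{thm:asymptotics}
For $n\to\infty$, uniformly in $1\leq r\leq n-5$,
\[M(n,r)-\phi(n,r)=k\left(\sqrt{2k}+\sqrt{r^2+\sqrt{8k}}-r\right)+O(n).\]
For fixed $r$, this is $\frac12n^{3/2}+\frac1{\sqrt2}n^{5/4}+O(n)$.
\end{theorem}

For $r=1$, the leading term was found in~\cite{GKLRS}, and so was the second term for even $n$.

\subsection*{Outline of the paper}
\begin{enumerate}
\item Section~\ref{sec:towers} contains the proofs of Theorem~\ref{thm:towers} and Proposition~\ref{prop:interval}.
\item In Section~\ref{sec:large} we prove Theorem~\ref{thm:main}(i). Every tower $\T$ yields a saturated family that is smaller than a union of $r$ levels by exactly $\abs{\Delta\T}$. Conversely, by finding disjoint cutsets in its complement, we show that a large saturated family is described by two small towers.
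\item Parts (ii) and (iii) are proved in Section~\ref{sec:lower}.
\item Theorem~\ref{thm:asymptotics} is derived in Section~\ref{sec:asymptotics}, and Section~\ref{sec:open} lists open problems.
\end{enumerate}

\section{The shadow spectrum of towers}\label{sec:towers}

We will use the following observation twice. If $\T$ is an $(l-1,l)$-tower and $z$ is a new point, then
\begin{equation}\label{eq:flatten}
\T^{(l)}\cup\{X+z\,:\,X\in\T^{(l-1)}\}
\end{equation}
is a family of $l$-sets with the same size and the same shadow size as $\T$.

\subsection{Towers with few members}
We start with the arithmetic of the sets $I_q(t)$.

\begin{lemma}\label{lem:equiv}
For $t\geq1$ the following are equivalent:
\begin{enumerate}[(a)]
\item $x\in I_q(t)$;
\item $x=\binom p2+y_0+\dots+y_{t-p-1}$ with $0\leq p\leq t$ and $0\leq y_i\leq\min\{p,q+i\}$;
\item $x=\binom p2+y$ with $0\leq y<p\leq t$ and $y\leq f_q(t-p)$.
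\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b). Given (b), take $p$ as large as possible and let $y=\sum y_i$. If $p=t$, then $y=0<p$. If $p<t$ and $y\geq p$, then $0\leq y-p\leq y_0+\dots+y_{t-p-2}$, and decreasing these summands gives a representation with $p+1$. Hence $y<p$.
\end{proof}

\begin{lemma}\label{lem:sums}\hfill
\begin{enumerate}[(i)]
\item The set $I_q(t)$ is contained in $[0,\binom t2]$, and it increases with $q$ and with $t$.
\item $I_q(t)+t\subseteq I_{q+1}(t+1)$.
\item If $t,t'\geq1$ and $q'\leq q+t-1$, then $I_q(t)+I_{q'}(t')\subseteq I_q(t+t'-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), increase $p$ and every $y_i$ in Lemma~\ref{lem:equiv}(b) by one. For (iii), take representations $(p;y_0,y_1,\dots)$ of $x\in I_q(t)$ and $(p';y'_0,y'_1,\dots)$ of $x'\in I_{q'}(t')$ as in (b), with $p,p'\geq1$. The list $Z=(1,2,\dots,p-1,y_0,y_1,\dots)$ has $t-1$ terms and sum $x$. Counting positions from $0$, its term in position $i$ is at most $\min\{p,i+1\}$. Define $Z'$ in the same way from $x'$. If $p\geq p'$, represent $x+x'$ by $p$ and the list $y_0,y_1,\dots$ followed by $Z'$. If $p<p'$, use $p'$ and the list $Z$ followed by $y'_0,y'_1,\dots$. Here $y_i'$ is in position $t-1+i$, and $y'_i\leq q'+i\leq q+(t-1+i)$.
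\end{proof}

Theorem~\ref{thm:towers} is trivial for $t=0$. For $t\geq1$ it is the combination of the next two lemmas, in which $r,l,t,q$ are as in the theorem.

\begin{lemma}\label{lem:necessary}
If $\T$ is an $(l-r+1,l)$-tower with $t$ members, then $tl-\abs{\Delta\T}\in I_q(t)$.
\end{lemma}
\begin{proof}
We may assume $t\geq2$, and we use induction on $r$. By~\cite[Theorem~2]{GKLRS}, a family of $t\leq l+1$ sets of size $l\geq2$ has shadow size $tl-\binom u2-\binom v2-c$ for some $u\geq v\geq c\geq0$ with $u+v\leq t$. Since $\binom v2+c=1+\dots+(v-1)+c$, Lemma~\ref{lem:equiv}(b) settles the case $r=1$. The case $r=2$ follows by~\eqref{eq:flatten}.

For $r\geq3$, let $t_0=\abs{\T^{(l)}}\geq1$ and $t_1=t-t_0$. Then $\abs{\Delta\T^{(l)}}=t_0l-x_0$ with $x_0\in I_1(t_0)$. By induction, the tower $\T\setminus\T^{(l)}$ has shadow size $t_1(l-1)-x_1$ with $x_1\in I_{q-1}(t_1)$. By Lemma~\ref{lem:sums},
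\[tl-\abs{\Delta\T}=x_0+(x_1+t_1)\in I_q(t_0)+I_q(t_1+1)\subseteq I_q(t).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:construction}
For every $x\in I_q(t)$ there is an $(l-r+1,l)$-tower with $t$ members and shadow size $tl-x$. If $tl-x<\binom{l+1}2$, it can be found on $[l+2]$.
\end{lemma}
\begin{proof}
Write $x=\binom p2+y$ as in Lemma~\ref{lem:equiv}(c). We add the members one at a time. If a member adds $l-e$ new sets to the shadow, we call $e$ its \emph{saving}, so the savings have to sum to $x$. We describe members by their complements $E$ in $[l+2]$. The saving of $E$ is $\abs E-2$ plus the number of different $(\abs E+1)$-sets $E\cup E'$, where $E'$ is an earlier complement of size $\abs E$. We obtain a tower if all complements have sizes in $[2,r+1]$, and each one of size greater than $2$ arises from another by adding a point.

Let $g=\min\{r-1,p-1\}$. Start with $[2],[3],\dots,[g+1]$, followed by the sets $[g+1]+v$ for $v\in[g+2,p+1]$. The savings of these $p$ sets are $0,1,\dots,p-1$. If $y>0$, write $y=f_q(i)+c$ with $0\leq i<t-p$ and $1\leq c\leq q+i$, and note that $c\leq y<p$. We add $i+1$ sets with total saving $y$, using at most $i+1$ new points.
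\begin{description}
\item[Case 1] $r=1$. Fix a new point $z$ and add $i+1$ pairs $\{z,v\}$, where $c$ of the points $v$ lie in $[2,p+1]$ and the others are new. The total saving is $\binom{i+1}2+c=y$. This is the double star from~\cite{GKLRS}.
\item[Case 2] $r\geq2$ and $c<q$. Then $c\leq g$, and $g=q$ if $i>0$. Add $i$ sets $[q]+z$ and one set $[c]+z$, each with its own new point $z$. The savings are $q,q+1,\dots,q+i-1$ and $c$.
\item[Case 3] $r\geq2$ and $c\geq q$. Then $g=q$. Add $E=[q]+z$ with $z$ new, which saves $q$. Then add $i$ sets $E+v$, where $c-q$ of the points $v$ lie in $[q+2,p+1]$ and the others are new. Together these save $f_q(i)+c-q$.
\end{description}
So far we have at most $t$ members, and we have used at most $t+1$ points. To reach $t$ members, add pairwise disjoint $l$-sets outside $[l+2]$, which save nothing.

If $2t-p+1\leq l+2$, we can use complements of pairs of new points in this last step, and the tower lives on $[l+2]$. Otherwise $e=2t-l-1$ satisfies $p+1\leq e<l$. Then $x<\binom e2$, and
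\[tl-x>\binom{l+1}2+\frac{el}2-\binom e2>\binom{l+1}2.\qedhere\]
\end{proof}

\subsection{Large shadows}
For Proposition~\ref{prop:interval} we first consider two levels, and then a single level.

\begin{lemma}\label{lem:two}
If $1\leq l\leq N-3$ and $0\leq y\leq\binom N{l-1}$, then some $(l,l+1)$-tower on $[N]$ has shadow size $\binom Nl+y$.
\end{lemma}
\begin{proof}
The $l$-sets containing $1$ have shadow $\binom{[N]}{l-1}$. Adding them one at a time, we find a family $\T^{(l)}$ of such sets with $\abs{\Delta\T^{(l)}}=y+g$ and $0\leq g<l$. Let $\G$ consist of $g$ of the $l$-subsets of $[2,l+2]$, and let $\T^{(l+1)}$ consist of the $(l+1)$-subsets of $[N]$ that contain no member of $\G$. It suffices to show that every $l$-set $Y\notin\G$ lies in $\Delta\T^{(l+1)}$. If $1\notin Y$, then $Y+1\in\T^{(l+1)}$. If $1\in Y$, then at most two of the $N-l\geq3$ points $v\notin Y$ satisfy $Y-1+v\in\G$, and $Y+v\in\T^{(l+1)}$ for any other such $v$.
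\end{proof}

\begin{lemma}\label{lem:one}
If $b\geq1$ and $N\geq b+2$, then every $s\in\left[\binom{b+1}2-1,\binom N{b-1}\right]$ is the shadow size of a family in $\binom{[N]}b$.
\end{lemma}
\begin{proof}
If $s>\binom{b+2}{b-1}$, write $s=\binom P{b-1}+y$ with $b+2\leq P<N$ and $0\leq y\leq\binom P{b-2}$. Apply Lemma~\ref{lem:two} on $[P]$ with $l=b-1$, followed by~\eqref{eq:flatten} with $z=P+1$.

It remains to treat $N=b+2$, which we do by induction on $b$. The cases $b\leq2$ are trivial, so let $b\geq3$. If $s\geq b^2-1=\binom{b+1}2+\binom b2-1$, induction gives $\G\subseteq\binom{[b+1]}{b-1}$ with $\abs{\Delta\G}=s-\binom{b+1}2$, and we apply~\eqref{eq:flatten} to $\binom{[b+1]}b\cup\G$.

Now let $s<b^2-1$. As in~\cite{GKLRS,Flat}, we take complements of the edges of a graph on $[b+2]$. A forest with $t$ edges and $x$ pairs of adjacent edges gives shadow size $tb-x$. Put $e_t=\max\{0,2t-b-2\}$, let $t$ be minimal with $tb-e_t\geq s$, and put $x=tb-s$. Then $2\leq t\leq b+1$ and
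\[e_t\leq x\leq b-1+e_{t-1}=\max\{b-1,2t-5\}.\]
If $x\leq t-1$, take a path with $x+1$ edges together with $t-x-1$ isolated edges. This forest has $2t-x\leq b+2$ vertices.

Suppose that $y=x-(t-1)$ is positive. If $2t\geq b+3$, then $x\leq2t-4$, so $y\leq t-3$. Otherwise, the bound $x\leq\frac b2(2t-b-1)+1$, which follows from $s\geq\binom{b+1}2-1$, forces $2t=b+2$, $t\geq3$ and $y=1$. Write $y=3\gamma+\epsilon$ with $\epsilon\in\{0,1,2\}$. In both cases $3\gamma+2\epsilon\leq t-1$. Take a caterpillar with $\gamma$ vertices of degree~$4$, $\epsilon$ vertices of degree~$3$, and $t-1-3\gamma-2\epsilon$ vertices of degree~$2$. It has $t$ edges, $t+1\leq b+2$ vertices, and $t-1+y=x$ pairs of adjacent edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
First let $N\geq b+2$. If $s\leq\binom N{b-1}$, use Lemma~\ref{lem:one}. Otherwise $s=\Sigma(N;l,b-1)+y$ with $a\leq l<b$ and $0\leq y\leq\binom N{l-1}$, and we add the full levels $l+2,\dots,b$ to the tower from Lemma~\ref{lem:two}.

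Now let $a\leq2$ and $N\in\{b,b+1\}$. We use induction on $b$, the cases $b\leq2$ being trivial. For $b\geq3$, adding the set $[b]$ to the $(a,b-1)$-towers on $[b]$ gives all $s$ from $\binom{b+1}2-1$ to $\Sigma(b;a-1,b-1)\geq2^b-2$. This settles $N=b$. For $N=b+1$, adding $\binom{[b+1]}b$ to the $(a,b-1)$-towers on $[b+1]$ gives, by the first paragraph, all $s$ from $b^2-1$ to $\Sigma(b+1;a-1,b-1)$. As $2^b\geq b^2$ for $b\geq4$, only $(b,s)=(3,7)$ is left, and there we take $\{\{1,2,3\},\{1,2,4\},\{1,2\}\}$.
\end{proof}

\section{Sizes of large saturated families}\label{sec:large}

For maximal antichains $\A$ and $\B$ we write $\A\prec\B$ if every member of $\A$ is a proper subset of a member of $\B$. Equivalently, every member of $\B$ properly contains a member of $\A$. A union of maximal antichains $\A_1\prec\dots\prec\A_r$ is called a \emph{layered family}, and the $\A_i$, which are pairwise disjoint, are its \emph{layers}. Every layered family is a saturated $r$-Sperner family~\cite[Section~2.1]{MNS}. Let $S^*(n,r)\subseteq S(n,r)$ be the set of their sizes. The following lemma is our main construction.

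\begin{lemma}\label{lem:cone}
Let $0\leq a\leq b<n$, and let $\T$ be an $(a,b)$-tower on $[n-1]$. There is a layered family in $B_n$ of size $\Sigma(n;a,b)-\abs{\Delta\T}$ with layers $\A_a\prec\dots\prec\A_b$, where $\A_l=\binom{[n]}l$ whenever $\T^{(l)}=\emptyset$.
\end{lemma}
\begin{proof}
For $l\in[a,b]$, let $\LL_l\subseteq\T^{(l)}$ be inclusion-minimal with $\Delta\LL_l=\Delta\T^{(l)}$, and put
\[\HH_l=\{L+n\,:\,L\in\LL_l\},\qquad\A_l=\HH_l\cup\left(\binom{[n]}l\setminus\Delta\HH_l\right).\]
Since $\Delta\HH_l=\LL_l\cup\{Y+n:Y\in\Delta\LL_l\}$, the antichain $\A_l$ has size $\binom nl-\abs{\Delta\T^{(l)}}$.

To see that $\A_l$ is maximal, it suffices to find, in every $(l+1)$-set $Z\notin\HH_l$, an $l$-subset outside $\Delta\HH_l$. If $n\in Z$, take $Z-n$. If $n\notin Z$, then not all $l$-subsets of $Z$ are in $\LL_l$, because any one of them could be deleted without changing the shadow. Finally, $\A_{l-1}\prec\A_l$, because every $l$-set is contained in a member of $\A_l$, and $\LL_{l-1}\subseteq\Delta\LL_l$ implies $\HH_{l-1}\subseteq\Delta\HH_l$.
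\end{proof}

The converse direction depends on the following structural result. We write $\overline\F=\{[n]\setminus X:X\in\F\}$.

\begin{lemma}\label{lem:structure}
Let $n\geq r+3$, and let $\F$ be a saturated $r$-Sperner family in $B_n$ with $\delta=M(n,r)-\abs\F\leq\binom{k+1}2-2$. Then there are a $(k-r+2,k+1)$-tower $\U$ and a $(k'-r+2,k'+1)$-tower $\U'$ on $[n]$ such that $\abs\U\leq k-2$, $\abs{\U'}\leq k'-2$ and
\[\delta=\left(\abs{\Delta\U}-\abs\U\right)+\left(\abs{\Delta\U'}-\abs{\U'}\right).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), assuming Lemma~\ref{lem:structure}]
Put $\delta=M-m$. If $\delta=tl-x$ as in the theorem, then Theorem~\ref{thm:towers} gives an $(l-r+1,l)$-tower on $[l+2]$ with shadow size $\delta$. From $n\geq r+5$ we get $l+2\leq n-1$, so $m\in S(n,r)$ by Lemma~\ref{lem:cone}.

Conversely, let $m\in S(n,r)$. By Lemma~\ref{lem:structure} and Theorem~\ref{thm:towers},
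\begin{equation}\label{eq:delta}
\delta=(t_1k-x_1)+(t_2k'-x_2),\qquad x_1\in I_q(t_1),\ x_2\in I_q(t_2),
\end{equation}
where $t_1\leq k-2$ and $t_2\leq k'-2$. Let $t=t_1+t_2$. Since $x_i\leq\binom{t_i}2$,
\begin{equation}\label{eq:terms}
\delta\geq k+(k-1)+\dots+(k-u+1)\qquad\text{for all }u\leq\min\{t,k\},
\end{equation}
and therefore $t\leq k-2$. We are done if $t_1t_2=0$, and by Lemma~\ref{lem:sums} also if $k=k'$. So let $t_1,t_2\geq1$ and $k'=k+1$. Then $\delta=tk'-x_2-(x_1+t_1)$. If $t_2\geq2$, Lemma~\ref{lem:sums} gives
\[x_2+(x_1+t_1)\in I_q(t_2)+I_{q+1}(t_1+1)\subseteq I_q(t).\]
If $t_2=1$, then $x_2=0$, and we write $x_1=\binom p2+y$ as in Lemma~\ref{lem:equiv}(c). For $y\geq1$ we have $\delta=tk-(x_1-1)$ with $x_1-1\in I_q(t)$. For $y=0$ we have $x_1+t_1=\binom{p+1}2+(t-p-1)$, which is in $I_q(t)$ by Lemma~\ref{lem:equiv}(b).
\end{proof}

A \emph{cutset} is a family that meets every maximal chain. By considering a random maximal chain, we see that a cutset in $B_N$ whose members have sizes in $[u,v]\subseteq[0,N]$ satisfies
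\begin{equation}\label{eq:lym}
\abs\C\geq\min\left\{\binom Nu,\binom Nv\right\}.
\end{equation}
A chain is \emph{unrefinable} if consecutive members differ in one point. For a cutset $\C\subseteq B_n$ with sizes in $[a,b]$, let $\T_b(\C)$ consist of the sets $X$ with $\abs X\leq b$ for which some unrefinable chain from $X$ to $[n]$ is disjoint from $\C$. This is an $(a+1,b)$-tower with top level $\binom{[n]}b\setminus\C$. The next lemma says that it is small if~\eqref{eq:lym} is nearly tight.

\begin{lemma}\label{lem:cutset}
Let $2\leq a<b<n$, and let $\C\subseteq B_n$ be a cutset with sizes in $[a,b]$. Assume that $a+b>n$, or that $a+b=n$ and $\abs{\C^{(a)}}\leq\abs{\C^{(b)}}$. If $\abs{\T_b(\C)}\geq b-2$, then $\abs\C\geq\binom nb+\binom b2-1$.
\end{lemma}
\begin{proof}
Let $\T=\T_b(\C)$ and $\U=\T\cup\{X:\abs X>b\}$, and write $\partial\U=\Delta\U\setminus\U$. Then $\partial\U\subseteq\C$ and $\abs{\partial\U}=\binom nb+\abs{\Delta\T}-\abs\T$.

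\emph{Case 1: $\abs{\T^{(j)}}\leq j$ for all $j$.} List the members of $\T$ by decreasing size. If the $i$-th member has size $j$ and is preceded by $e$ members of that size, it contributes at least $j-e-1\geq0$ to $\abs{\Delta\T}-\abs\T$. The levels $j+1,\dots,b$ of $\T$ are nonempty, so $(b-j)+e\leq i-1$, and the contribution is at least $b-i$. Thus $\abs{\Delta\T}-\abs\T\geq(b-1)+\dots+2=\binom b2-1$.

\emph{Case 2: $\abs{\T^{(j)}}\geq j+1$ for some $j$.} Form $\V$ by replacing each level of $\U$ with the initial segment of the same size in squashed (colexicographic) order. Shadows of initial segments are initial segments, and by the Kruskal--Katona Theorem~\cite{Katona,Kruskal} they have minimum size. Hence, for every $i$,
\[\abs{(\partial\V)^{(i)}}=\max\left\{0,\abs{\Delta\V^{(i+1)}}-\abs{\V^{(i)}}\right\}\leq\abs{(\partial\U)^{(i)}}\leq\abs{\C^{(i)}}.\]
The family $\V$ contains $\binom{[j+1]}j$ and all sets $[i]$ with $i\geq j$, but no set of size at most $a$. Partition $B_n$ into $B_{j+1}$ and the subcubes $Q_i=\{X:\max X=i\}\cong B_{i-1}$ for $i\in[j+2,n]$. Each part has its top element in $\V$ and its bottom element outside $\V$. So $\partial\V$ induces a cutset in each part, to which we apply~\eqref{eq:lym}, with ranks measured inside the part.
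\begin{itemize}
\item In $B_{j+1}$ the ranks lie in $[2,j-1]$, giving at least $\binom{j+1}2$ sets.
\item In $Q_i$ with $i\leq b+1$ they lie in $[1,i-2]$, giving at least $i-1$ sets.
\item In $Q_i$ with $i\geq b+2$ they lie in $[a-1,b-1]$, giving at least $\binom{i-1}{b-1}$ sets, except possibly when $i=n=a+b$.
\end{itemize}
The last bound also holds when $i=n=a+b$. If $\abs{\C^{(b)}}\geq\binom{n-1}{b-1}$, then $\V^{(b)}\subseteq B_{n-1}$, so all $b$-sets in $Q_n$ belong to $\partial\V$. Otherwise $\abs{\C^{(a)}}<\binom{n-1}{b-1}=\binom{n-1}a$, so the initial segment $(\partial\V)^{(a)}=\Delta\V^{(a+1)}$ misses $Q_n$, and the ranks lie in $[a,b-1]$. Adding up,
\[\abs\C\geq\binom{b+1}2+\sum_{i=b+2}^n\binom{i-1}{b-1}=\binom nb+\binom b2-1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:decomposition}
Let $\F\subseteq B_n$ be $r$-Sperner, and put $d=n+1-r$. There are pairwise disjoint cutsets $\C_0,\dots,\C_{d-1}\subseteq B_n\setminus\F$ such that, for every $i$,
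\begin{enumerate}[(i)]
\item the members of $\C_i$ have sizes in $[i,i+r]$;
\item no $(i+r)$-set in $\C_i$ is contained in a member of $\F$, and no $i$-set in $\C_i$ contains a member of $\F$;
\item $\abs{\C_i}\leq\min\left\{\binom ni,\binom n{i+r}\right\}+M(n,r)-\abs\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(X)$ be the least number of non-members of $\F$ in an unrefinable chain from $\emptyset$ to $X$, including both ends, and let $\C_i=\{X\notin\F:h(X)=i+1\}$. Along a maximal chain, $h$ can increase only at a non-member, and only by one. As $h([n])\geq d$, each $\C_i$ is a cutset. If $X\in\C_i$, then $\abs X-i$ is the largest length of a chain in $\F$ below $X$, which gives (i) and (ii). The minima in (iii) equal $\binom n{\min\{i,d-1-i\}}$, so their sum is $2^n-M(n,r)$. Now (iii) follows from~\eqref{eq:lym} and $\sum_i\abs{\C_i}\leq2^n-\abs\F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
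Take cutsets $\C_i$ as in Lemma~\ref{lem:decomposition}. The cutsets $\overline{\C_{d-1-i}}$ have the same properties with respect to $\overline\F$. Put
\[a=k-r+1=n-k'=\lfloor d/2\rfloor\geq2,\qquad a'=k'-r+1=n-k=\lceil d/2\rceil.\]
The cutset $\C_a$ has sizes in $[a,k+1]$, and $a+k+1\geq n$. Equality holds only if $d=2a+1$. In that case, replacing $\F$ by $\overline\F$ and $\C_i$ by $\overline{\C_{d-1-i}}$ if necessary, we may assume $\abs{\C_a^{(a)}}\leq\abs{\C_a^{(k+1)}}$. The cutset $\overline{\C_{a-1}}$ has sizes in $[a',k'+1]$, and $a'+k'+1>n$. Since $k'+1<n$, Lemmas~\ref{lem:cutset} and~\ref{lem:decomposition}(iii) give
\begin{equation}\label{eq:small}
\abs{\T_{k+1}(\C_a)}\leq k-2,\qquad\abs{\T_{k'+1}(\overline{\C_{a-1}})}\leq k'-2.
\end{equation}
If $\F$ had a member of size greater than $k+1$, then by Lemma~\ref{lem:decomposition}(ii) all its $(k+1)$-subsets would lie in $\T_{k+1}(\C_a)$, contradicting~\eqref{eq:small}. In the same way, $\overline\F$ has no member of size greater than $k'+1$. So $\F$ is contained in the $r+2$ levels $a-1,\dots,k+1$.

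Let $\U$ consist of the members of $\F$ that are joined to level $k+1$ by an unrefinable chain inside $\F$. Define $\D$ in the same way for level $a-1$, and put $\U'=\overline\D$. As $\F$ is $r$-Sperner, $\U$ is an $(a+1,k+1)$-tower and $\U'$ is an $(a'+1,k'+1)$-tower. They are contained in the two towers in~\eqref{eq:small}, so they have the required sizes.

Let $\nabla\D=\overline{\Delta\U'}$ be the upper shadow of $\D$. The families $\Delta\U$ and $\nabla\D$ lie in the levels $a,\dots,k$. They are disjoint, since a common member would yield a chain of $r+1$ sets in $\F$. If $X\notin\F$ and $a\leq\abs X\leq k$, then by saturation $\F\cup\{X\}$ contains a chain through $X$ that misses only one of the $r+2$ levels. Thus $X\in\Delta\U$ or $X\in\nabla\D$. Moreover, $\Delta\U\cap\F=\U\setminus\F^{(k+1)}$ and $\nabla\D\cap\F=\D\setminus\F^{(a-1)}$. The number of non-members of $\F$ in the levels $a,\dots,k$ is therefore
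\[\abs{\Delta\U}-\abs\U+\abs{\F^{(k+1)}}+\abs{\nabla\D}-\abs\D+\abs{\F^{(a-1)}}.\]
This number also equals $\delta+\abs{\F^{(k+1)}}+\abs{\F^{(a-1)}}$, and the lemma follows.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $n=r+4$ and $r\geq5$, so that $k=r+1\geq6$ and $k'=k+1=n-2$. The number $\delta=2k'$ is at most $\binom{k+1}2-2$ and has the form $tl-x$ in Theorem~\ref{thm:main}(i). Nevertheless $M-\delta\notin S(n,r)$. Indeed, \eqref{eq:delta} and~\eqref{eq:terms} still hold, and $3k-3>2k'$, so we would need $t_1=0$, $t_2=2$ and $x_2=0$. Then $\U'$ would consist of two $(n-1)$-subsets of $[n]$ with disjoint shadows, which is impossible.
\end{remark}

\section{The lower part of the spectrum}\label{sec:lower}

We prove the following stronger form of Theorem~\ref{thm:main}(ii), where $M(r-1,r)=2^{r-1}$.

\begin{proposition}\label{prop:lower}
Let $n\geq r$. The set $S^*(n,r)$ contains every integer $m\leq M(n,r)$ with
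\[2^{r-1}\leq m\leq\max\left\{M(n-1,r),\ M(n,r)-\binom{k+1}2+1\right\}.\]
\end{proposition}

\subsection{The induction on $n$}
Let $0\leq a\leq b\leq N$ and $b\geq1$, and assume $N\geq b+2$ or $a\leq2$. Apply Lemma~\ref{lem:cone} to the towers from Proposition~\ref{prop:interval}, using $(1,b)$-towers if $a=0$. By Pascal's rule,
\begin{equation}\label{eq:window}
\left[\Sigma(N;a,b),\ \Sigma(N+1;a,b)-\binom{b+1}2+1\right]\subseteq S^*(N+1,b-a+1).
\end{equation}

To enlarge the ground set we use the theorem of Ahlswede, Erd\H os and Graham~\cite{AEG}: every maximal antichain $\A$ in $2^V$ has a \emph{splitting}, that is, a partition $\A=\SSS\cup\LL$ such that every subset of $V$ contains a member of $\SSS$ or is contained in a member of $\LL$. For a set $W$ disjoint from $V$, the family
\[\A^W=\SSS\cup\{L\cup W\,:\,L\in\LL\}\]
is then a maximal antichain in $2^{V\cup W}$ of size $\abs\A$. A proper subset of a member of $\A$ contains no member of $\SSS$, so the following holds for $X\subseteq V\cup W$.
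\begin{itemize}
\item[($*$)] If $X\setminus W$ is a proper subset of a member of $\A$, then $X$ is a proper subset of a member of $\A^W$.
\end{itemize}
In particular, $\A\prec\B$ implies $\A^W\prec\B^W$, and hence
\begin{equation}\label{eq:monotone}
S^*(N,r)\subseteq S^*(N+1,r).
\end{equation}
The next lemma shows that one additional point closes all gaps at the top of $S(N,r)$.

\begin{lemma}\label{lem:junction}
Let $N\geq r$ and $b=\lfloor(N+r-1)/2\rfloor$. If $0\leq s\leq\binom{b+1}2-2$, then $M(N,r)-s\in S^*(N+1,r)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}, assuming Lemma~\ref{lem:junction}]
The case $n=1$ is trivial, so let $n\geq2$. Put $N=n-1$, $b=k$ and $a=k-r+1$. Then $a+b\in\{N,N+1\}$, so $\Sigma(N;a,b)=M(N,r)$, and $N\leq b+1$ implies $a\leq2$. By~\eqref{eq:window}, $S^*(n,r)$ contains $[M(n-1,r),M(n,r)-\binom{k+1}2+1]$. It remains to cover $[2^{r-1},M(n-1,r)]$. For $n=r$, apply Lemma~\ref{lem:cone} to the $(0,r-1)$-tower $B_{r-1}$. For $n>r$, use induction on $n$ together with~\eqref{eq:monotone} and Lemma~\ref{lem:junction}.
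\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
We have $2\leq b<N$. Put $n=N+1$ and $a=b-r+1$, so that $a+b\leq N$. Let $t\geq0$ be minimal with $s_t=b+(b-1)+\dots+(b-t+1)\geq s$, and put $g=s_t-s$. Then $t\leq b-1$ and $g\leq b-t$. There is an $(a,b)$-tower on $[N-1]$ with shadow size $s_t$. If $N\geq b+2$, take $t$ of the $b$-subsets of $[b+1]$. If $N=b+1$, then $a\leq1$, and we take $[b],[b-1],\dots,[b-t+1]$. Lemma~\ref{lem:cone} gives layers $\A_a\prec\dots\prec\A_b$ in $B_N$ of total size $M(N,r)-s_t$. We have to gain exactly $g$ sets in passing to $B_n$, and by~\eqref{eq:monotone} we may assume $g\geq1$.

\emph{Case 1: $r\geq2$.} Let $c=\max\{a,2\}$. For $l>c$, replace $\A_l$ by $\A_l^{\{n\}}$. For $l<c$ we have $\A_l=\binom{[N]}l$, and we replace it by $\binom{[n]}l$. This gains one set if $a\leq1$, and none otherwise. Let $g'\in\{g-1,g\}$ be the number of sets still to be gained. If $g'=0$, let $\A_c'=\A_c^{\{n\}}$.

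If $g'\geq1$, then $a\geq2$ or $t\leq b-2$. In both cases the tower has no $c$-sets, so $\A_c=\binom{[N]}c$. Choose $V\subseteq[N]$ with $\abs V=N-g'$, note that $\abs V\geq c$, and let
\[\A'_c=\binom Vc^{\{n\}}\cup\left(\binom{[N]}c\setminus\binom Vc\right)\cup\bigl\{\{w,n\}\,:\,w\in[N]\setminus V\bigr\}.\]
This is an antichain of size $\binom Nc+g'$. It is maximal: a subset of $V+n$ is comparable with a member of the first part, while a set containing some $w\in[N]\setminus V$ either contains $\{w,n\}$ or is comparable with a $c$-subset of $[N]$ containing $w$.

Now replace $\A_c$ by $\A'_c$. All members of $\A_c'$ have at least two elements, so $\binom{[n]}1\prec\A'_c$. If $c<b$, then $\A'_c\prec\A_{c+1}^{\{n\}}$ by~($*$). Thus the new family is layered.

\emph{Case 2: $r=1$.} If $b=2$, then $g=1$, and we add $\{n\}$ to $\A_b$. If $b\geq3$, we argue directly. Let $l=N-b=\lceil N/2\rceil$, so that $N\geq l+3$ and $M(N,1)=\binom Nl$. By~\eqref{eq:window},
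\[\left[\binom N{l+1},\ \binom Nl+\binom N{l+1}-\binom{l+2}2+1\right]\subseteq S^*(n,1).\]
The right end exceeds $\binom Nl$, because $\binom N{l+1}\geq\binom N2$. The left end is at most $\binom Nl-\binom{l+1}2+1$, by Lemma~\ref{lem:cutset} applied to the cutset $\binom{[N]}l$ with sizes in $[l,l+1]$. So the interval contains $\binom Nl-s$.
\end{proof}

\subsection{Sizes below $2^{r-1}$}
The first step in the next proof, which makes the second layer consist of singletons and one further set, is an idea of Martin and Veldt~\cite{MV}.

\begin{lemma}\label{lem:bottom}
If $r\geq2$, $m_0\in S^*(N,r)$ and $n\geq N+2r$, then $[m_0,2^{r-1}]\subseteq S^*(n,r)$.
\end{lemma}
\begin{proof}
Let $\A_1\prec\dots\prec\A_r$ have total size $m_0$, and let $\A_2=\SSS\cup\LL$ be a splitting. As $\emptyset\notin\A_2$, there is a set $L\in\LL$, and it is nonempty. For every $v\in[N]\setminus L$, the set $L+v$ contains some $S_v\in\SSS$, and $S_v\setminus L=\{v\}$. Hence $N-\abs L\leq\abs{\A_2}-1$.

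Let $W=[n]\setminus[N]$, and let $\B\neq\{\emptyset\}$ be any maximal antichain in $2^{L\cup W}$. By~($*$),
\[\{\emptyset\}\ \prec\ \B\cup\bigl\{\{v\}:v\in[N]\setminus L\bigr\}\ \prec\ \A_3^W\prec\dots\prec\A_r^W\]
are the layers of a layered family in $B_n$. Its size is $m_1+\abs\B-1$, where $m_1\in[1,m_0]$ does not depend on $\B$. Since $\abs{L\cup W}\geq2r+1$, Proposition~\ref{prop:lower} for antichains shows that $\abs\B$ can take every value from $1$ to $\binom{2r}r\geq2^r$. For the value $1$ we take $\B=\{L\cup W\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $r\leq2$ we have $\sat(r)=2^{r-1}$, and Proposition~\ref{prop:lower} applies. For $r\geq3$ we have $4^{r-2}+1+2r\leq4^{r-1}$, so by Lemma~\ref{lem:bottom} it suffices to show that $\sat(r)\in S^*(N,r)$ for some $N\leq4^{r-2}+1$.

Let $\F$ be a saturated $r$-Sperner family of size $\sat(r)$ on a ground set with more than $2^{\sat(r)}$ points. There are two points $z,z'$ that lie in the same members of $\F$. It is shown in~\cite[Section~2]{MNS} that $\F$ is then layered, and that each layer has a splitting $\SSS_i\cup\LL_i$ in which $\LL_i$ consists of the members containing $z$.

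We bound the number of relevant points by an argument familiar from the duality of monotone Boolean functions~\cite{FK}. Let $V$ be the set of points $v$ such that $S\setminus L=\{v\}$ for some $i$, $S\in\SSS_i$ and $L\in\LL_i$. Then $\abs V\leq\abs\F^2/4\leq4^{r-2}$. If $v\in S\in\SSS_i$, then $S-v$ is contained in a member of $\LL_i$, so $v\in V$. If $v\notin L\in\LL_i$, then $L+v$ contains a member of $\SSS_i$, and again $v\in V$. Hence every point outside $V$ lies in the same members of $\F$ as $z$. Intersecting all members with $V+z$ gives a layered family of the same size on $\abs V+1$ points.
\end{proof}

\section{The first gap in the spectrum}\label{sec:asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Note that $M(n,r)\geq M(n-1,r)+\binom{n-1}{k-1}\geq2^{r-1}+\binom{k+1}2$. By Theorem~\ref{thm:main}, it suffices to estimate the largest $\delta\leq\binom{k+1}2-2$ that is not of the form $tl-x$ allowed there. Let $P$ be maximal with $\binom P2\leq k$, and let $J$ be minimal with $f_q(J)\geq P$. Then $P=\sqrt{2k}+O(1)$ and
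\[J=\left\lceil\sqrt{(q-\tfrac12)^2+2P}-(q-\tfrac12)\right\rceil=\sqrt{r^2+\sqrt{8k}}-r+O(1)=O(k^{1/4}),\]
uniformly in $r$. We show that the largest such $\delta$ is $(P+J)k+O(k)$.

If $t\geq P+J$, then $[0,k]\subseteq I_q(t)$ by Lemma~\ref{lem:equiv}(c). So every $\delta$ with $(P+J)k\leq\delta\leq\binom{k+1}2-2$ has the required form, with $l=k$ and $t=\lceil\delta/k\rceil$.

For the other direction, put
\[p=P-2,\quad j=\max\{J-3,0\},\quad t=p+j,\quad x=\binom P2-1,\quad\delta=tk'-x.\]
Then $\delta=(P+J)k+O(k)$, and
\[x=\binom{p+1}2+p,\qquad x-t=\binom p2+(p-j).\]
Neither of these numbers is in $I_q(t)$. If $j=0$, both exceed $\binom t2$. If $j\geq1$, then $f_q(j)+j<f_q(j+1)\leq f_q(J-1)-1\leq p$, and Lemma~\ref{lem:equiv}(c) applies, since the representation in it is unique. So $\delta\notin tl-I_q(t)$ for $l\in\{k,k'\}$.

No other value $t'\leq k$ works either. If $t'<t$, then $t'l\leq(t-1)k'<\delta$. If $t<t'\leq k$, then
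\[t'l-\binom{t'}2\geq(t+1)k-\binom{t+1}2=tk+o(k),\]
whereas $\delta=tk-k+o(k)$.
\end{proof}

\section{Open problems}\label{sec:open}

For $r\leq n\leq r+4$, Theorem~\ref{thm:main} does not classify the sizes $m\geq M(n,r)-\binom{k+1}2+2$. Lemma~\ref{lem:structure} still applies for $n\geq r+3$, but the ground set is then too small to accommodate all towers. For $n=r$, the saturated families are the complements of the minimal cutsets.

\begin{problem}
Describe the gaps at the top of $S(n,r)$ for $r\leq n\leq r+4$. In particular, which integers less than $\binom n2$ are sizes of minimal cutsets in $B_n$?
\end{problem}

For $n<4^{r-1}$, our information about sizes below $2^{r-1}$ is limited to Lemma~\ref{lem:bottom}. For example, the construction in~\cite{MV} is layered and needs at most $3r$ points. So for $r\geq7$ and $n\geq5r$, every integer between $2^{0.962r}$ and $2^{r-1}$ belongs to $S(n,r)$. However, not every saturated family is layered~\cite{MNS}, and for small $n$ we have no control over the smallest ones.

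\begin{problem}
Does $S(n,r)$ contain every integer between $\min S(n,r)$ and $2^{r-1}$ for all $n\geq r$?
\end{problem}

\end{document}
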